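\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ov}{\overline}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[Rigidity for reductive group actions]{Gabber rigidity for reductive group actions in arbitrary characteristic}
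\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$ over $\Z$, we determine the exact extent to which Gabber's rigidity theorem holds in $G$-equivariant $K$-theory. We prove rigidity for all equivariant henselian pairs after inverting the classes of the Steinberg representations. There is no condition on the singularities, the stabilizers or the characteristic. We then show that in characteristic $p$, rigidity fails at every point where one of these classes vanishes, already for smooth schemes over $k[[\pi]]$. In particular, the literal analogue of Gabber's theorem is false unless $G$ is a torus, but it always holds after completion at the augmentation ideal.
\end{abstract}

\maketitle

\section{Introduction}
The rigidity theorem is one of the main tools for computing algebraic $K$-theory with finite coefficients. It says that if $(A,I)$ is a henselian pair and $n$ is invertible in $A$, then $A$ and $A/I$ have the same $K$-groups with coefficients in $\Z/n$. It was proved by Gabber \cite{Gabber1}, after the work of Gillet--Thomason \cite{GT} and Suslin \cite{Suslin}.

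Now let an affine group scheme $G$ act on a commutative ring $A$, and let $I$ be an invariant ideal. We call $(A,I)$ a {\sl $G$-henselian pair} if $(A^G,I^G)$ is a henselian pair. Such pairs describe an affine $G$-scheme locally on its quotient. Let $K^G(A)$ be the connective $K$-theory spectrum of the exact category of $G$-equivariant finitely generated projective $A$-modules. One can then ask whether
\begin{equation}\label{eqn:red}
K^G_i(A,\Z/n)\to K^G_i(A/I,\Z/n)
\end{equation}
is an isomorphism.

The problem of proving an equivariant rigidity theorem is raised, for instance, in the introduction of \cite{KR}. For trivial actions on certain regular henselian local rings, \eqref{eqn:red} is an isomorphism by Yagunov--{\O}stv{\ae}r \cite{YO} and Krishna \cite{Krishna}. Non-trivial actions of finite groups were treated by Heller--Ravi--{\O}stv{\ae}r \cite{HRO} and by Naumann--Ravi \cite{NR}. The latter build on \cite{CMM} and allow all henselian pairs, provided that $|G|$ is invertible in $A$ and prime to $n$. Nilpotent ideals were studied for linearly reductive groups in \cite{BKRS} and \cite{ES}. In all these results, either the action is trivial or the functor of invariants is exact. In this paper we answer the question for all actions of split reductive groups. The answer turns out to depend on the position in the spectrum of the representation ring.

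Let $G$ be a split connected reductive group scheme over $\Z$, with maximal torus $T$, character group $X$ and set of roots $\Phi$. Its representation ring $R(G)$ is the ring of Weyl group invariants in $\Z[X]$ ({\sl cf.} \cite[Th\'eor\`emes~4 and 5]{Serre}), and \eqref{eqn:red} is $R(G)$-linear. For a prime power $q$, put
\begin{equation}\label{eqn:sigma}
\sigma_q=\prod_{\alpha\in\Phi}\left(1+e^{\alpha}+\cdots+e^{(q-1)\alpha}\right)\in R(G).
\end{equation}
This is the class of the tensor product of a Steinberg representation with its dual. Let $S_A\subset R(G)$ be the multiplicative set generated by the $\sigma_q$, where $q$ runs over the powers of the primes which are not invertible in $A$.

\begin{thm}\label{thm:main}
Let $(A,I)$ be any $G$-henselian pair and let $n$ be invertible in $A$. Then
\[
S_A^{-1}K^G_i(A,\Z/n)\to S_A^{-1}K^G_i(A/I,\Z/n)
\]
is an isomorphism for all $i\ge 0$.
\end{thm}

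Our second result shows that no smaller localization will do.

\begin{thm}\label{thm:sharp}
Let $k$ be a field of characteristic $p>0$ and let $\ell\ne p$ be a prime. Let $\fq\subset R(G)$ be a prime ideal which contains $\ell$ and some $\sigma_{p^r}$. Then there is a smooth $k[[\pi]]$-algebra $A$ with a $G$-action such that $A^G=k[[\pi]]$ and the map
\[
K^G_0(A,\Z/\ell)_{\fq}\to K^G_0(A/\pi A,\Z/\ell)_{\fq}
\]
is not injective.
\end{thm}

The maximal ideals of $R(G)$ which contain $\ell$ are the kernels $\fq_t$ of the evaluations at the points $t\in T(\ov{\F}_\ell)$. The two theorems together give the exact locus of rigidity.

\begin{cor}\label{cor:locus}
Let $p\neq\ell$ be primes and let $t\in T(\ov{\F}_\ell)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $G$-henselian pairs of $\Z_{(p)}$-algebras and all $i\ge0$, the map \eqref{eqn:red} with $n=\ell$ is an isomorphism after localization at $\fq_t$.
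\item[(ii)] There is no root $\alpha$ such that $\alpha(t)$ has order $p^r$ with $r\ge1$.
\end{enumerate}
The same is true with $\F_p$-algebras in (i). In particular, \eqref{eqn:red} with $n=\ell$ is an isomorphism for all $G$-henselian pairs of characteristic $p$ if and only if $G$ is a torus.
\end{cor}

\begin{cor}\label{cor:complete}
In the situation of Theorem~\ref{thm:main}, the map \eqref{eqn:red} is an isomorphism after completion at the augmentation ideal of $R(G)$.
\end{cor}

We finally note what Theorem~\ref{thm:main} says about groups over a field which need not be split, connected or smooth.

\begin{cor}\label{cor:other}
Let $H\subset GL_N$ be a closed subgroup scheme over a field $k$ such that $GL_N/H$ is affine. Let $(B,J)$ be an $H$-henselian pair of $k$-algebras and let $n$ be invertible in $k$. Then $K^H_*(B,\Z/n)\to K^H_*(B/J,\Z/n)$ is an isomorphism after inverting $S_k\subset R(GL_N)$. No localization is needed if $k$ has characteristic zero, or if $H$ is a constant finite group of any order.
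\end{cor}

The proof of Theorem~\ref{thm:main} has two parts. By Kempf's vanishing theorem on the flag variety, every extension of equivariant bundles splits after tensoring with Steinberg representations. This turns the localized theory into the $K$-theory of certain non-commutative rings of covariants. We then prove rigidity for these rings by using homotopies parametrized by a henselian affine line. Theorem~\ref{thm:sharp} comes from a family of stabilizers in which $\mu_q$ degenerates to $\alpha_q$. Coefficients which are not invertible in $A$ are not considered here.

\section{Some Preliminaries}
We collect here the facts about henselian pairs and $K$-theory that we need, and prove a vanishing result for the cohomology of $G$.

Let $(R,\fa)$ be a henselian pair. Then $\fa$ lies in the Jacobson radical, and idempotents and sections of \'etale $R$-schemes lift uniquely from $R/\fa$. If $R'$ is a finite commutative $R$-algebra and $\mathfrak b\subset\sqrt{\fa R'}$ is an ideal, then $(R',\mathfrak b)$ is henselian. The henselization of a ring along an ideal is flat, and it is noetherian if the ring is. We refer to \cite[More on Algebra]{Stacks} for all this.

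For associative $\Z[1/n]$-algebras, non-connective $K$-theory with coefficients in $\Z/n$ is invariant under polynomial extensions and satisfies excision ({\sl cf.} \cite[Proposition~1.6, Theorem~2.1]{Weibel}). Thus the relative groups of a two-sided ideal $J$ depend only on the non-unital ring $J$. We denote them by $K_i(J,\Z/n)$. An extension of non-unital rings gives a long exact sequence of these groups. For unital rings, the connective and non-connective groups with coefficients agree for $i\ge1$. All groups with coefficients in $\Z/n$ are killed by $n^2$.

By a {\sl representation} of $G$ we mean a $G$-module which is free of finite rank over $\Z$. Every $G$-module is the union of its submodules of finite type over $\Z$, and each of these is a quotient of a representation ({\sl cf.} \cite[Propositions~2 and 3]{Serre}). Unadorned tensor products are taken over $\Z$.

Let $\widetilde G$ be the simply connected cover of the derived group of $G$, and let $\rho$ be half the sum of the positive roots. For $q=p^r$, let $\St_q$ be the Weyl module of $\widetilde G$ of highest weight $(q-1)\rho$. The adjoint group, and hence $G$, acts on the algebra
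\[
\Sigma_q=\End(\St_q).
\]
By Weyl's character formula, the class of $\Sigma_q$ is the element $\sigma_q$ of \eqref{eqn:sigma}. The use of these algebras goes back to Haboush \cite{Haboush}, and over a field the next lemma goes back to \cite{CPSK}.

\begin{lem}\label{lem:Kempf}
Let $M$ be a $G$-module of finite type over $\Z$ and let $p$ be a prime. Then $H^1(G,M\otimes\Sigma_q)\otimes\Z_{(p)}=0$ for all large powers $q$ of $p$.
\end{lem}
\begin{proof}
Assume first that $pM=0$, so that we can work over $\F_p$. The centers of $G$ and $\widetilde G$ are diagonalizable and act trivially on $\Sigma_q$. Replacing $M$ by its invariants under the center of $G$, we can therefore assume that $G=\widetilde G$.

Write $H^0(\lambda)$ for the sections of the line bundle of weight $\lambda$ on $G/B$. The reduction of $\St_q$ is self-dual and isomorphic to $H^0((q-1)\rho)$ ({\sl cf.} \cite[II.3.18]{Jantzen}). By the tensor identity, $M\otimes\St_q$ is the space of sections of a vector bundle on $G/B$. This bundle is filtered by the line bundles of weights $\mu+(q-1)\rho$, where $\mu$ runs over the $T$-weights of $M$. For large $q$ these weights are dominant, and the line bundles have no higher cohomology by Kempf's theorem \cite{Kempf}. Hence $M\otimes \St_q$ is filtered by the modules $H^0(\mu+(q-1)\rho)$. Since $H^1(G,H^0(\lambda)\otimes H^0(\lambda'))=0$ for dominant $\lambda,\lambda'$ ({\sl cf.} \cite[II.4.13]{Jantzen}), the lemma holds for $M$.

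The case of a finite module follows by d\'evissage, so we are left with a torsion-free $M$. By the case of $M/pM$, multiplication by $p$ is surjective on $H^1(G,M\otimes\Sigma_q)$ for large $q$. This group is finitely generated ({\sl cf.} \cite[II.B.5]{Jantzen}), so its localization at $p$ is zero.
\end{proof}

\begin{cor}\label{cor:kill}
Let $M$ be any $G$-equivariant $A$-module and let $\xi\in H^1(G,M)$. There is a finite tensor product $W$ of representations $\Sigma_q$, with each $q$ a power of a prime not invertible in $A$, such that $\xi$ dies in $H^1(G,M\otimes\End(W))$.
\end{cor}
\begin{proof}
The class $\xi$ comes from a submodule $M_0$ of finite type over $\Z$. The group $H^1(G,M_0)$ is torsion because $G_\Q$ is linearly reductive. So $\xi$ is the image of a finite sum of $p$-primary classes $\xi_p\in H^1(G,M_0)$. If $p$ is invertible in $A$, then $\xi_p$ dies in $H^1(G,M)$. Otherwise $\xi_p$ dies in $H^1(G,M_0\otimes\Sigma_q)$ for some power $q$ of $p$, by Lemma~\ref{lem:Kempf}. Let $W$ be the tensor product of these algebras $\Sigma_q$. The unit $\Z\to\End(W)$ factors equivariantly through each of them by left multiplication, and the corollary follows.
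\end{proof}

\section{Henselian Homotopies}
Throughout this section, $(R,\fa)$ is a henselian pair and $n$ is invertible in $R$. Put $S=\Spec(R)$. For an $S$-scheme $Y$, let $Y_0$ denote its base change to $S_0=\Spec(R/\fa)$.

Let $R\{t\}$ be the henselization of $R[t]$ along $\fa[t]$. It is the filtered colimit of the \'etale $R[t]$-algebras $B$ such that $(R/\fa)[t]\to B/\fa B$ is an isomorphism. For such a $B$, put $C=\Spec(B)$. The sections $0$ and $1$ of $\A^1_S$ lift uniquely to sections $s_0,s_1$ of $C$. In the limit they give two $R$-algebra maps $e_0,e_1:R\{t\}\to R$.

\begin{prop}\label{prop:homotopy}
For every associative unital $R$-algebra $E$ and every $i\geq 1$, the maps $e_0$ and $e_1$ induce the same homomorphism
\[
K_i(E\otimes_RR\{t\},\Z/n)\to K_i(E,\Z/n).
\]
\end{prop}

We prove this by the method of relative Picard groups ({\sl cf.} \cite{GT}, \cite[Sections~2--4]{SV}). The two sections do not agree on $S_0$, so we need a compactification which retains all of $C_0$. The following lemma supplies it. Its first step is the usual argument for the Zariski--Fujita theorem \cite{Fujita}.

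\begin{lem}\label{lem:compact}
Assume that $R$ is noetherian, and let $C$ be as above. There is an open subscheme $U\subset C$ which contains $C_0$, $s_0(S)$ and $s_1(S)$, and an open immersion of $U$ into a projective $S$-scheme $Y$, such that $D=s_0(S)$ is an ample Cartier divisor on $Y$.
\end{lem}
\begin{proof}
By Zariski's main theorem, $C$ is open in a scheme $\ov C$ which is finite over $\PP^1_S$. The subscheme $D$ is a Cartier divisor on $\ov C$, with equation $t$ near $D$. Consider the sequences
\[
0\to\sO_{\ov C}((m-1)D)\to\sO_{\ov C}(mD)\to\sO_D(mD)\to0 .
\]
As $D$ is affine, the maps $H^1(\ov C,\sO((m-1)D))\to H^1(\ov C,\sO(mD))$ are surjective. These are finite $R$-modules, so the maps are bijective for large $m$. For such an $m$, a generator of $\sO_D(mD)\cong\sO_D$ lifts to a section of $\sO_{\ov C}(mD)$. Together with the canonical section, it defines an $S$-morphism $f:\ov C\to\PP^1_S$ with $f^{-1}(\infty)=mD$.

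Let $\ov C\xrightarrow{g}Y\to\PP^1_S$ be the Stein factorization of $f$. The map $g$ is surjective and $Y$ is finite over $\PP^1_S$. The points which are isolated in their fibers under $f$ form an open set $Q$. Moreover $g$ restricts to an open immersion on $Q$, and $g^{-1}(g(Q))=Q$ ({\sl cf.} \cite[4.4.1]{EGA3}). Put $U=Q\cap C$.

For $s\in S_0$, the fiber $C_s=\A^1_{k(s)}$ is open in $\ov C_s$. The map $f$ is not constant on $C_s$, since it takes the value $\infty$ exactly at the origin. Hence $C_0\subset U$. All closed points of $S$ lie in $S_0$, so $s_0$ and $s_1$ factor through $U$. Finally, $mD$ is the pull-back of $\infty$ under the finite map $Y\to\PP^1_S$, and so it is ample.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:homotopy}:}
As $K$-theory commutes with filtered colimits, it suffices to show that $s_0^*=s_1^*$ on $K_i(E\otimes_RB,\Z/n)$ for each $B$ as above. The algebra $B$ is obtained by base change from an algebra of the same kind over the henselization $R_1^h$ of a finitely generated $\Z[1/n]$-subalgebra $R_1\subset R$ along $\fa\cap R_1$. Viewing $E$ as an $R_1^h$-algebra, we can assume that $R$ is noetherian. Let $j:U\inj Y$ be as in Lemma~\ref{lem:compact}, and let $\iota:Y_\infty\inj Y$ be the reduced complement of $U$.

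We first make a remark on divisors. Let $u$ be a section of a line bundle on $Y$ which vanishes nowhere on $Y_\infty$. Its zero scheme $\Delta$ is proper over $S$ and lies in the affine scheme $C$, so it is finite over $S$. Since $U$ is a smooth curve over $S$, the section $u$ is a non-zero divisor on the fibers of $U$. Hence $\Delta$ is an effective Cartier divisor on $C$ which is finite and flat over $S$. We call such divisors {\sl finite}. The same remark applies after base change to $\A^1_S$.

Let $\Pic(Y,Y_\infty)$ be the group of line bundles on $Y$ with a trivialization on $Y_\infty$. A finite divisor has a class in this group, the trivialization being given by the canonical section. Put $N=n^2$. We claim that $\delta=[s_0]-[s_1]$ is divisible by $N$.

We have $\Pic(Y,Y_\infty)=H^1_{\rm et}(Y,\sG)$, where $\sG=\ker(\G_m\to\iota_*\G_m)$. The Kummer sequence $0\to j_!\mu_N\to\sG\xrightarrow{N}\sG\to0$ gives the first map in
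\[
\Pic(Y,Y_\infty)/N\inj H^2_{\rm et}(Y,j_!\mu_N)\xrightarrow{\cong}H^2_{\rm et}(Y_0,j_!\mu_N).
\]
The second map is an isomorphism because $Y$ is proper over a henselian pair ({\sl cf.} \cite[Corollary~1]{Gabber2}). Let $Y'$ be the closure of $U_0=\A^1_{S_0}$, embedded diagonally in $Y_0\times_{S_0}\PP^1_{S_0}$. Both projections from $Y'$ are proper and are isomorphisms over $\A^1_{S_0}$. By proper base change, $H^2_{\rm et}(Y_0,j_!\mu_N)$ maps isomorphically to the corresponding group for $Y'$. The pull-back of $\delta$ to $\Pic(Y',(Y'\setminus U_0)_{\rm red})$ is also the pull-back of $[0]-[1]\in\Pic(\PP^1_{S_0},\infty)$. The function $t/(t-1)$ shows that the latter class is zero. This proves the claim.

Write $\delta=N(L,\tau)$. Since $D$ is ample and disjoint from $Y_\infty$, the trivialization $\tau$ extends to a section of $L(mD)$ for large $m$. Its zero scheme is a finite divisor $\Delta$, and $(L,\tau)=[\Delta]-m[D]$. Thus the finite divisors
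\[
\Delta'=s_0+NmD\quad\text{and}\quad\Delta''=s_1+N\Delta
\]
have the same class. This means that they are the zero schemes of two sections $u',u''$ of one line bundle which agree on $Y_\infty$. The section $(1-x)u'+xu''$ on $Y\times\A^1$ vanishes nowhere on $Y_\infty\times\A^1$. Its zero scheme $\widetilde\Delta\subset C\times\A^1$ is therefore finite and flat over $\A^1_S$, with fibers $\Delta'$ and $\Delta''$ at $x=0$ and $x=1$.

A finite divisor $\Gamma$ defines an exact functor $P\mapsto P\otimes_B\sO_\Gamma$ from finitely generated projective $E\otimes_RB$-modules to finitely generated projective $E$-modules. Let ${\rm tr}_\Gamma$ be the induced map on $K_i(-,\Z/n)$. For two finite divisors $\Gamma,\Gamma'$, there is an exact sequence of $B$-modules
\[
0\to\sO_{\Gamma'}(-\Gamma)\to\sO_{\Gamma+\Gamma'}\to\sO_\Gamma\to0 .
\]
The divisor $\Gamma_0\subset\A^1_{S_0}$ is principal, being cut out by the characteristic polynomial of $t$. So $\sO_{\Gamma'}(-\Gamma)$ is trivial modulo $\fa$, and hence trivial by Nakayama's lemma. The additivity theorem now gives ${\rm tr}_{\Gamma+\Gamma'}={\rm tr}_\Gamma+{\rm tr}_{\Gamma'}$.

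In the same way $\widetilde\Delta$ defines a map to $K_i(E[x],\Z/n)$, and homotopy invariance gives ${\rm tr}_{\Delta'}={\rm tr}_{\Delta''}$. We conclude that
\[
s_0^*+Nm\,{\rm tr}_D=s_1^*+N\,{\rm tr}_\Delta .
\]
Since $N$ kills $K_i(E,\Z/n)$, we get $s_0^*=s_1^*$.
$\hfill\square$

\medskip

We say that a non-unital associative $R$-algebra $J$ is {\sl integral over $\fa$} if, for every flat commutative $R$-algebra $R'$, every $x\in J\otimes_RR'$ satisfies an equation
\begin{equation}\label{eqn:int}
x^d+a_1x^{d-1}+\cdots+a_{d-1}x=0,\qquad a_1,\dots,a_{d-1}\in\fa R'.
\end{equation}
The next proof uses a henselian version of the loop rings of Karoubi and Villamayor \cite{KV}.

\begin{prop}\label{prop:vanish}
If $J$ is integral over $\fa$, then $1+J$ is a group and $K_i(J,\Z/n)=0$ for all $i\ge1$.
\end{prop}
\begin{proof}
Let $E=R\oplus J$ be the unitalization, so that $K_i(J,\Z/n)$ is naturally a direct summand of $K_i(E,\Z/n)$. For $x\in J$, the commutative ring $R[x]\subset E$ is finite over $R$, and $x$ is nilpotent modulo $\fa R[x]$. Hence $(R[x],xR[x])$ is henselian. It follows that $1+x$ has an inverse and an $n$-th root in $1+J$.

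In particular, $J$ lies in the Jacobson radical of $E$, so $K_0(E)\to K_0(R)$ is an isomorphism. A matrix which is congruent to the identity modulo $J$ can be made diagonal, with entries in $1+J$, by elementary operations. So the kernel of $K_1(E)\to K_1(R)$ is generated by $1+J$ and is $n$-divisible. This proves the case $i=1$.

We now use induction on $i$, for all $(R,\fa)$ and $J$ at once. Put $J\{t\}=J\otimes_RR\{t\}$. Let $PJ\subset J\{t\}$ be the kernel of $e_0$, and let $\Omega J\subset PJ$ be the kernel of $e_1$. Since $e_1(x\otimes t)=x$, we have an extension
\[
0\to\Omega J\to PJ\xrightarrow{e_1}J\to0 .
\]
By Proposition~\ref{prop:homotopy}, the map $K_i(PJ,\Z/n)\to K_i(J,\Z/n)$ induced by $e_1$ equals the one induced by $e_0$, which is zero. Hence
\[
K_i(J,\Z/n)\inj K_{i-1}(\Omega J,\Z/n).
\]
Now $\Omega J$ is a non-unital $R\{t\}$-algebra. If $R'$ is flat over $R\{t\}$, then it is flat over $R$ and $\Omega J\otimes_{R\{t\}}R'\subset J\otimes_RR'$. So $\Omega J$ is integral over the ideal $\fa R\{t\}$ of the henselian pair $(R\{t\},\fa R\{t\})$. For $i\geq 2$, the group on the right is therefore zero by induction.
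\end{proof}

\section{Rigidity after Inverting the Steinberg Classes}
We fix a $G$-henselian pair $(A,I)$ and an integer $n$ invertible in $A$. Put $R=A^G$ and $\fa=I^G$. For a representation $V$ of $G$, let
\[
E_V=(A\otimes\End(V))^G,\qquad J_V=(I\otimes\End(V))^G .
\]
Thus $E_V$ is the $R$-algebra of equivariant endomorphisms of $A\otimes V$, and $J_V$ is a two-sided ideal. Note that $E_V/J_V$ is in general smaller than the ring of equivariant endomorphisms of $A/I\otimes V$.

\begin{lem}\label{lem:cov}
The map $K_i(E_V,\Z/n)\to K_i(E_V/J_V,\Z/n)$ of connective $K$-groups is an isomorphism for all $i\ge0$.
\end{lem}
\begin{proof}
Let $R'$ be a flat $R$-algebra with trivial $G$-action, and put $A'=A\otimes_RR'$ and $I'=I\otimes_RR'$. Invariants commute with flat base change. So $(I')^G=\fa R'$, and an element $x\in J_V\otimes_RR'$ is an equivariant endomorphism of $A'\otimes V$ with entries in $I'$. The non-leading coefficients of its characteristic polynomial are invariant and lie in $I'$. The Cayley--Hamilton theorem, multiplied by $x$, is then an equation of the form \eqref{eqn:int}. Thus $J_V$ is integral over $\fa$. By Proposition~\ref{prop:vanish} and excision, our map is bijective for $i\ge2$ and injective for $i=1$.

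The same proposition shows that $J_V$ lies in the Jacobson radical of $E_V$. So $E_V\to E_V/J_V$ is surjective on the integral $K_1$ and injective on $K_0$. It remains to show that it is surjective on $K_0$.

Lift an idempotent matrix over $E_V/J_V$ to an element $x$ of $M_m(E_V)=E_{V^m}$. Then $y=x^2-x$ lies in $J_{V^m}$. By the Cayley--Hamilton theorem again, the commutative ring $R[x]$ is finite over $R$ and $y$ is nilpotent modulo $\fa R[x]$. Hence $(R[x],yR[x])$ is henselian, and $x$ is congruent to an idempotent modulo $y$. This idempotent lifts the given one.
\end{proof}

Choose a sequence $W_1,W_2,\dots$ consisting of the representations $\Sigma_q$ whose classes were used to define $S_A$, in which each of them occurs infinitely often. If there are none, put $W_m=\Z$ for all $m$. For $m\le j$, write $W_{m,j}=W_{m+1}\otimes\cdots\otimes W_j$.

Let $B$ be either $A$ or $A/I$, and let $\sV(B)$ be the exact category of $G$-equivariant finitely generated projective $B$-modules. Let $\sP(B)$ be the colimit of the sequence of exact functors
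\[
\sV(B)\xrightarrow{\otimes W_1}\sV(B)\xrightarrow{\otimes W_2}\sV(B)\to\cdots .
\]
Its objects are the pairs $(P,m)$ with $P\in\sV(B)$ and $m\geq0$, and
\[
\Hom((P,m),(P',m'))=\varinjlim_j\Hom_B(P\otimes W_{m,j},P'\otimes W_{m',j})^G .
\]
Since $K$-theory commutes with filtered colimits of exact categories ({\sl cf.} \cite[Section~2]{Quillen}), we have
\begin{equation}\label{eqn:tel}
K_i(\sP(B),\Z/n)=S_A^{-1}K^G_i(B,\Z/n).
\end{equation}

\begin{lem}\label{lem:split}
The category $\sP(B)$ is idempotent complete and all its exact sequences split. Every object is a direct summand of an object $(B\otimes V,m)$, where $V$ is a representation of $G$.
\end{lem}
\begin{proof}
An idempotent of $\sP(B)$ comes from an idempotent at a finite stage, and $\sV(B)$ is idempotent complete.

Let $0\to P'\to P\to P''\to0$ be an exact sequence at the stage $m$. It splits as a sequence of $B$-modules. The obstruction to an equivariant splitting is a class $\xi\in H^1(G,M)$, where $M=\Hom_B(P'',P')$. At the stage $j$, the obstruction is the image of $\xi$ in $H^1(G,M\otimes\End(W_{m,j}))$. For large $j$, the representation $W$ of Corollary~\ref{cor:kill} is a tensor factor of $W_{m,j}$, and this image is zero.

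Finally, every $P\in\sV(B)$ is a quotient of some $B\otimes V$. The kernel lies in $\sV(B)$, and the resulting sequence splits in $\sP(B)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
For a finite set $F$ of pairs $(V,m)$, let $P_F(B)\in\sP(B)$ be the direct sum of the objects $(B\otimes V,m)$. By Lemma~\ref{lem:split}, the direct summands of the finite powers of $P_F(B)$ form a split exact category. It is equivalent to the category of finitely generated projective modules over $\End(P_F(B))$, and $\sP(B)$ is the filtered union of these categories. In view of \eqref{eqn:tel}, it suffices to show that
\begin{equation}\label{eqn:end}
\End(P_F(A))\to\End(P_F(A/I))
\end{equation}
induces an isomorphism on $K_*(-,\Z/n)$ for every $F$.

Moving to a common stage $m$, we can write $P_F(B)=(B\otimes V,m)$ for a single representation $V$. Put $V_j=V\otimes W_{m,j}$. Then \eqref{eqn:end} is the colimit over $j$ of the middle maps in the exact sequences
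\[
0\to J_{V_j}\to E_{V_j}\to(A/I\otimes\End(V_j))^G\to H^1(G,I\otimes\End(V_j)).
\]
The colimit of the last terms is zero by Corollary~\ref{cor:kill}. Hence \eqref{eqn:end} is also the colimit of the maps $E_{V_j}\to E_{V_j}/J_{V_j}$. The theorem now follows from Lemma~\ref{lem:cov}.
$\hfill\square$

\medskip

\noindent{\bf Proof of Corollary~\ref{cor:complete}:}
Let $I_G$ be the augmentation ideal. We have $\sigma_q\equiv q^{|\Phi|}$ modulo $I_G$. A prime which is not invertible in $A$ does not divide $n$. So if $M$ is an $R(G)$-module killed by $n^2$, then $S_A$ acts invertibly on $M/I_G^mM$ for every $m$. Thus $M$ and $S_A^{-1}M$ have the same completion, and Theorem~\ref{thm:main} applies.
$\hfill\square$

\medskip

\noindent{\bf Proof of Corollary~\ref{cor:other}:}
The scheme $GL_N\times^H\Spec(B)$ is affine over $GL_N/H$, and so it is of the form $\Spec(A)$. Let $I$ be the ideal of $GL_N\times^H\Spec(B/J)$. By descent, $(A^{GL_N},I^{GL_N})=(B^H,J^H)$. Moreover $GL_N$-equivariant bundles over $A$ and $A/I$ are the same as $H$-equivariant bundles over $B$ and $B/J$. The first assertion thus follows from Theorem~\ref{thm:main}. In characteristic zero, $S_k=\{1\}$.

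Let $H$ be a constant finite group and let $k$ have characteristic $p$. The ring $R(GL_N)$ acts through the representation ring $R_k(H)$. The Brauer characters embed $R_k(H)$ into a finite product of rings of cyclotomic integers. Each value of $\sigma_q$ is a product of factors $1+\zeta+\cdots+\zeta^{q-1}$, where $\zeta$ is a root of unity of order prime to $p$. Such a factor is either $q$ or a cyclotomic unit. So $\sigma_q$ is a unit in an integral extension of $R_k(H)[1/p]$, and hence in $R_k(H)[1/p]$. As $p$ is prime to $n$, it acts invertibly on the groups in question.
$\hfill\square$

\section{Failure of Rigidity on the Steinberg Locus}
Let $k$ be a field of characteristic $p>0$. Put $O=k[[\pi]]$ and $F=k((\pi))$. We fix a power $q$ of $p$ and a root $\alpha$, with root homomorphism $x_\alpha:\G_a\to G$. Consider the closed subscheme
\[
H=\{x_\alpha(u)\,t\ |\ t\in T,\ \ \alpha(t)=1-\pi u,\ \ u^q=0\}\subset G_O .
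\]
It is a subgroup scheme, because $x_\alpha(u)t\cdot x_\alpha(u')t'=x_\alpha(u+\alpha(t)u')tt'$ and $q$-th powers are additive. It is the pull-back of the faithfully flat map $\alpha:T\to\G_m$ to $\Spec(O[u]/(u^q))$. So $H$ is flat over $O$, and it is a central extension of a finite flat group scheme of order $q$ by the diagonalizable group $\ker(\alpha)$. This finite quotient is the familiar degeneration of $\mu_q$ to the infinitesimal additive group of order $q$ ({\sl cf.} \cite{TO} for $q=p$).

Let $h:H\to T_O$ be the homomorphism $x_\alpha(u)t\mapsto t$. The equations of $H$ show the following.
\begin{enumerate}
\item[(a)] The character $\alpha\circ h$ has trivial $q$-th power, and it is trivial on $H_k$.
\item[(b)] The map $h$ identifies $H_F$ with the diagonalizable subgroup of $T_F$ whose character group is $X/\Z q\alpha$.
\end{enumerate}

\begin{lem}\label{lem:quot}
The quotient $G_O/H$ is a smooth affine $O$-scheme $\Spec(A)$ with $A^G=O$. The kernel of $K^G_0(A,\Z/\ell)\to K^G_0(A/\pi A,\Z/\ell)$ contains an $R(G)$-submodule isomorphic to
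\[
\F_\ell[X]/(1+e^\alpha+\cdots+e^{(q-1)\alpha}).
\]
\end{lem}
\begin{proof}
The quotient of an affine scheme by a free action of a diagonalizable group, or of a finite flat group, is affine and the quotient map is a torsor ({\sl cf.} \cite[VIII, Th\'eor\`eme~5.1 and V, Th\'eor\`eme~4.1]{SGA3}). Dividing first by $\ker(\alpha)$ and then by $H/\ker(\alpha)$, we see that $G_O/H=\Spec(A)$ is affine. It is smooth over $O$ because $G_O$ is, and $A^G=O$. By descent, equivariant bundles over $A$ are the same as representations of $H$ on finite free $O$-modules. Reduction modulo $\pi$ corresponds to passing to $H_k$.

By (a), the characters $\lambda\circ h$ for $\lambda\in X$ define a ring homomorphism
\[
\theta:\Z[X]/(e^{q\alpha}-1)\to K_0^G(A).
\]
The restriction of a representation of $G$ to a Borel subgroup containing $x_\alpha(\G_a)T$ is filtered by its weights. Hence $\theta$ is $R(G)$-linear. By (b), restriction to $H_F$ is a left inverse of $\theta$. So $\theta$ remains injective modulo $\ell$.

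By (a) again, the ideal generated by $e^\alpha-1$ maps to zero in $K_0^G(A/\pi A)$. Since $\F_\ell[X]$ is a domain, the ideal generated by $e^\alpha-1$ in $\F_\ell[X]/(e^{q\alpha}-1)$ is isomorphic to the module in the statement.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:sharp}:}
Let $q=p^r$ be such that $\sigma_q\in\fq$. Since $\Z[X]$ is integral over $R(G)$, there is a prime ideal $\mathfrak Q\subset\Z[X]$ lying over $\fq$. It contains $\ell$, and by \eqref{eqn:sigma} it contains $1+e^\alpha+\cdots+e^{(q-1)\alpha}$ for some root $\alpha$. Let $A$ be the ring of Lemma~\ref{lem:quot} for this $q$ and $\alpha$. The submodule of the kernel found there surjects onto $\Z[X]/\mathfrak Q$. Its localization at $\fq$ is therefore not zero.
$\hfill\square$

\medskip

\noindent{\bf Proof of Corollary~\ref{cor:locus}:}
Let $q$ be a power of $p$ and let $z\in\ov{\F}_\ell^\times$. As $p\neq\ell$, the sum $1+z+\cdots+z^{q-1}$ vanishes if and only if $z\ne1$ and $z^q=1$. So (ii) says that $\fq_t$ contains no $\sigma_{p^r}$. For a $\Z_{(p)}$-algebra $A$, the set $S_A$ is generated by some of these classes. Hence (ii) implies (i) by Theorem~\ref{thm:main}. If (ii) fails, Theorem~\ref{thm:sharp} gives a $G$-henselian pair $(A,\pi A)$ of $\F_p$-algebras which violates (i).

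If $G$ is a torus, then $\sigma_q=1$ for all $q$ and Theorem~\ref{thm:main} involves no localization. Otherwise $G$ has a root $\alpha$. It is surjective on $\ov{\F}_\ell$-points, so there is a $t$ for which $\alpha(t)$ has order $p$, and rigidity fails at $\fq_t$.
$\hfill\square$

\end{document}
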